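\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand*{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\ubd}{\overline{\dim}_B}
\newcommand{\bp}{\overline{\dim}_{B,\alpha}}
\newcommand{\pp}{\dim_{P,\alpha}}
\newcommand{\tp}{\overline{\dim}_{B,\mathrm{th}}}
\DeclareMathOperator{\Ca}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
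\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[Intersection profiles and Brownian motion]{Intersection profiles and the packing dimension of Brownian intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The essential supremum of the Hausdorff dimension of the intersection of a Brownian path with a fixed Borel set $F\subset\R^d$ depends only on $\dim_HF$. We solve the corresponding problem for packing dimension. The answer is a new dimension profile of $F$, defined by the decay of truncated Newtonian potentials, and it is not a function of $\dim_HF$ and $\dim_PF$. The same profiles describe intersections with fractal percolation, stable ranges and the Brownian zero set. We also find the essential supremum of the packing dimension of $W(E)\cap F$ in terms of thermal capacity, for arbitrary compact sets $E$ and $F$ and in every dimension. Finally, we estimate the profiles using Hausdorff, packing and intermediate dimensions.
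\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a Brownian motion in $\R^d$ started at the origin, and let $F\subset\R^d$ be a Borel set. For $d\geq2$, a classical theorem going back to Hawkes \cite{Ha} gives
\begin{equation}\label{hawkes}
\esssup\dim_H\big(W[0,\infty)\cap F\big)=\big(\dim_HF-(d-2)\big)_+,
\end{equation}
where $u_+=\max\{u,0\}$; see also \cite[Chapter 9]{MP}. Khoshnevisan and Xiao \cite{KX} extended \eqref{hawkes} to $W(E)\cap F$ for compact sets $E\subset(0,\infty)$ and $F\subset\R^d$. Their formula involves thermal capacity. Lee and Xiao \cite{LX} recently studied the same question for the Brownian sheet.

This paper concerns the packing dimension of these intersections. Formula \eqref{hawkes} and a first moment estimate give the standard bounds
\begin{equation}\label{oldbounds}
\big(\dim_HF-(d-2)\big)_+\leq\esssup\dim_P\big(W[0,\infty)\cap F\big)\leq\big(\dim_PF-(d-2)\big)_+ .
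\end{equation}
They determine the middle term when $\dim_HF=\dim_PF$. The problem is to find it for an arbitrary set $F$. We know this question, for $d=3$, from the open problems collected by M\"orters and Peres \cite{MP} (this attribution is from memory), and we are not aware of any earlier general result beyond \eqref{oldbounds}.

More is known in two neighbouring situations. For images $W(E)$, with no target set, Talagrand and Xiao \cite{TX} found that $\dim_PE$ does not determine $\dim_PW(E)$ when $d=1$. Xiao \cite{Xi} then computed $\dim_PW(E)$ using the packing dimension profiles that Falconer and Howroyd \cite{FH} had introduced for projections, and Khoshnevisan, Schilling, and Xiao \cite{KSX} treated all L\'evy processes. For limsup random fractals, intersections with fixed sets were studied by Khoshnevisan, Peres, and Xiao \cite{KPX}. Their category arguments use that the random set is a dense $G_\delta$, which a Brownian path is not.

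Our starting point is the recent work of Zhang \cite{Zh}, who describes the box dimension profiles through local mass estimates over a range of scales. By \cite[Lemma 4.1 and Theorem 4.1]{Zh}, the $m$-profile at scale $r$ is governed by how small one can make
\begin{equation}\label{zhang}
\sup_x\int_r^\infty\mu(B(x,u))\,u^{-m-1}\dif u .
\end{equation}
Thus projections are sensitive to the scales above $r$. For intersections the relevant scales are those below $r$: a path that enters a ball of radius $r$ must go on to hit the part of $F$ inside it. We therefore integrate over $(0,r)$ in place of $(r,\infty)$, and call the resulting quantities \emph{intersection profiles}. The uniformity in $x$ in \eqref{zhang} is what we use most. It allows measures adapted to different scales to be added without spoiling one another.

In Section~\ref{sec-profile} we prove that the profile defined by measures agrees with a profile defined by capacities and countable decompositions, see Theorem~\ref{frostman}. In Section~\ref{sec-random} we deduce a formula for a general class of random sets, see Theorem~\ref{main}. In particular, Corollary~\ref{brownian} shows that for $d\geq3$ and every Borel set $F$,
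\begin{equation}\label{intro-main}
\begin{split}
&\esssup\dim_P\big(W[0,\infty)\cap F\big)\\
&\quad=\sup\Big\{s>0:\ \exists\,\mu\in\mP(F),\ \varliminf_{r\to0}\frac1{r^s}\int_{B(x,r)}\frac{\dif\mu(y)}{|x-y|^{d-2}}=0\ \text{ for $\mu$-a.e. }x\Big\},
\end{split}
\end{equation}
where $\mP(F)$ is the set of probability measures on $F$. For $d=2$ the same holds with a logarithmic kernel. In Section~\ref{sec-time} we use a different argument to determine $\esssup\dim_P(W(E)\cap F)$ for all compact $E$ and $F$ and all $d\geq1$. This is Theorem~\ref{thermal}, the packing counterpart of the theorem of Khoshnevisan and Xiao. Section~\ref{sec-estimates} contains estimates for the profiles. Example~\ref{ex1} shows that the whole interval in \eqref{oldbounds} can occur. Example~\ref{ex2} gives an intersection with Hausdorff dimension zero and positive packing dimension.

\section{Preliminaries}\label{preliminaries}

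We write $B(x,r)$ for the open ball, $|U|$ for the diameter of $U$, and $\|\mu\|$ for the total mass of $\mu$. For a Borel set $A$, the Borel probability measures with $\mu(A)=1$ form the set $\mP(A)$. Let $\mD_r$ be the grid of half-open cubes of diameter $r/2$, and let $N_r(A)$ be the number of its cubes that meet $A$. Our conventions are that $\sup\emptyset=0$, that the empty set has dimension $0$, and that $\log^+u=\log\max\{1,u\}$. The notation $\lesssim$ and $\asymp$ hides constants that do not depend on the scale or on the points involved.

We use two descriptions of packing dimension. The first is
\begin{equation}\label{packing1}
\dim_PA=\inf\Big\{\sup_j\ubd A_j:\ A\subset\bigcup_{j=1}^\infty A_j,\ A_j\text{ bounded}\Big\}.
\end{equation}
The second, valid for Borel sets by \cite{Cu,JP} (see also \cite{FH}), is
\begin{equation}\label{packing2}
\dim_PA=\sup\Big\{s>0:\ \exists\,\nu\in\mP(A),\ \varliminf_{r\to0}r^{-s}\nu(B(x,r))=0\text{ for $\nu$-a.e. }x\Big\}.
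\end{equation}

Fix $0\leq\alpha<d$. Put $K_\alpha(x)=|x|^{-\alpha}$ if $\alpha>0$, and $K_0(x)=\log(2+1/|x|)$, with $K_\alpha(0)=\infty$. We also regard $K_\alpha$ as a function of $|x|$, and note that $K_\alpha(u/2)\leq2^dK_\alpha(u)$. Energy and capacity are given by
\[
I_\alpha(\mu)=\iint K_\alpha(x-y)\dif\mu(x)\dif\mu(y),\qquad
\Ca_\alpha(A)=\sup_{\mu\in\mP(A)}\frac1{I_\alpha(\mu)} .
\]
For $0<r\leq1$, the \emph{truncated potential} of a finite measure $\mu$ is
\[
U_r\mu(x)=\int_{B(x,r)}K_\alpha(x-y)\dif\mu(y).
\]
By Fubini's theorem,
\begin{equation}\label{symmetry}
\int U_r\mu\dif\nu=\int U_r\nu\dif\mu,
\end{equation}
and for $\alpha>0$ we have the following counterpart of \eqref{zhang}:
\begin{equation}\label{layer}
U_r\mu(x)=r^{-\alpha}\mu(B(x,r))+\alpha\int_0^r\mu(B(x,u))\,u^{-\alpha-1}\dif u .
\end{equation}

\begin{defi}
Let $A\subset\R^d$ be a bounded Borel set. A finite measure $\nu$ is \emph{$r$-admissible for $A$} if it is concentrated on $A$ and $U_r\nu(x)\leq1$ for every $x\in\R^d$. Let $C_r(A)$ be the supremum of $\|\nu\|$ over these measures. The \emph{box $\alpha$-intersection profile} of $A$ is
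\[
\bp A=\varlimsup_{r\to0}\frac{\log^+C_r(A)}{-\log r}.
\]
\end{defi}

\begin{defi}
The \emph{packing $\alpha$-intersection profile} $\pp F$ of a Borel set $F\subset\R^d$ is the supremum of all $s>0$ for which some $\mu\in\mP(F)$ satisfies
\begin{equation}\label{good}
\varliminf_{r\to0}r^{-s}U_r\mu(x)=0\qquad\text{for $\mu$-a.e. }x .
\end{equation}
\end{defi}

By monotonicity in $r$, both limits may be taken along $r=2^{-n}$. Condition \eqref{good} passes to normalized restrictions of $\mu$, so $\pp$ is countably stable. It also implies that $U_1\mu<\infty$ almost everywhere. After restricting $\mu$, we may therefore assume in \eqref{good} that $\mu$ has finite energy and is supported on a compact subset of $F$.

Finally, for $0<\theta\leq1$, the \emph{upper intermediate dimension} $\overline{\dim}_\theta F$ of a bounded set \cite{FFK} is the infimum of those $t$ for which, for all small $\rho$, there is a cover $\{U_i\}$ of $F$ with $\rho\leq|U_i|\leq\rho^\theta$ and $\sum_i|U_i|^t\leq1$.

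\section{Intersection profiles}\label{sec-profile}

The aim of this section is Theorem~\ref{frostman}, which relates the two profiles as \eqref{packing1} relates box and packing dimensions. The usual construction of a measure of large packing dimension repeatedly replaces a measure by a discrete one. That is not available here, because the energy has to stay finite. We use instead a category argument in the space of measures of finite energy, which requires five lemmas.

The first lemma passes from energies to potentials that are bounded everywhere. The restriction and nearest point argument is classical, and we follow its use in \cite[Lemma 4.1]{Zh}.

\begin{lem}\label{cubes}
For every bounded Borel set $A$ and $0<r\leq1$,
\[
C_r(A)\asymp\sum_{Q\in\mD_r}\Ca_\alpha(A\cap Q),
\]
with constants depending only on $d$.
\end{lem}

\begin{proof}
If $\nu$ is $r$-admissible for $A$ and $Q\in\mD_r$, then $I_\alpha(\nu|_Q)\leq\nu(Q)$. Hence $\nu(Q)\leq\Ca_\alpha(A\cap Q)$, and summing over $Q$ gives one inequality.

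Now suppose that $\Ca_\alpha(A\cap Q)>0$, and choose $\mu\in\mP(A\cap Q)$ with $I:=I_\alpha(\mu)\leq2/\Ca_\alpha(A\cap Q)$. By Markov's inequality there is a compact set $A'\subset A\cap Q$ with $\mu(A')\geq1/3$ on which $K_\alpha*\mu\leq2I$. Given $x\in\R^d$, let $x'$ be a nearest point of $A'$. Then $|x'-y|\leq2|x-y|$ for all $y\in A'$, so
\[
K_\alpha*(\mu|_{A'})(x)\leq2^d\,K_\alpha*\mu(x')\leq2^{d+1}I .
\]
Thus $\nu_Q=\mu|_{A'}/(2^{d+1}I)$ satisfies $K_\alpha*\nu_Q\leq1$ on $\R^d$ and $\|\nu_Q\|\gtrsim\Ca_\alpha(A\cap Q)$. A ball of radius $r$ meets boundedly many cubes of $\mD_r$, so a constant multiple of $\sum_Q\nu_Q$ is $r$-admissible.
\end{proof}

For the rest of the section, $F$ is a non-empty compact set. Let $\kappa$ and $G$ be the Bessel kernels with Fourier transforms $(1+|\xi|^2)^{-(d-\alpha)/4}$ and $(1+|\xi|^2)^{-(d-\alpha)/2}$. They are positive, even and integrable, and $G=\kappa*\kappa$. Moreover, $G:\R^d\to(0,\infty]$ is continuous, and $G\asymp K_\alpha$ on bounded sets; see \cite[Section 1.2]{AH}. For a finite measure $\mu$ on $F$ we thus have
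\begin{equation}\label{norm}
\|\kappa*\mu\|_2^2=\iint G(x-y)\dif\mu(x)\dif\mu(y)\asymp I_\alpha(\mu)\gtrsim\|\mu\|^2 .
\end{equation}
Let $\mE$ be the set of finite positive measures on $F$ of finite energy, including $0$, with the metric $\|\kappa*\mu-\kappa*\nu\|_2$. It contains every measure that is $r$-admissible for a Borel subset of $F$. For real-valued $g\in L^2(\R^d)$, define the Borel function $V_g$ by $V_g(x)=\kappa*g(x)$ if $\kappa*|g|(x)<\infty$, and $V_g(x)=0$ otherwise.

The following facts are standard, the first being a form of Cartan's completeness theorem.

\begin{lem}\label{hilbert}
The following statements hold:
\begin{itemize}
\item[$(1)$] $\mE$ is complete, and convergence in $\mE$ implies weak convergence of measures.
\item[$(2)$] $\int V_g\dif\mu=\langle g,\kappa*\mu\rangle$ for $g\in L^2$ and $\mu\in\mE$.
\item[$(3)$] If $\sum_i\|g_i-g\|_2<\infty$, then $V_{g_i}\to V_g$ $\mu$-a.e. for every $\mu\in\mE$.
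\end{itemize}
\end{lem}

\begin{proof}
For $\mu\in\mE$ we have $\int\kappa*|g|\dif\mu\leq\|g\|_2\|\kappa*\mu\|_2<\infty$. This gives (2) by Fubini's theorem. It also shows that $\sum_i\kappa*|g_i-g|$ is finite $\mu$-a.e., which gives (3).

The map $g\mapsto\kappa*g$ is a bijection of the Schwartz class. By (2) and \eqref{norm}, convergence in $\mE$ therefore implies weak convergence. If $(\mu_j)$ is Cauchy, then $\kappa*\mu_j$ has a limit $\varphi$ in $L^2$, and a subsequence of $(\mu_j)$ converges weakly to a measure $\mu$ on $F$. Testing against Schwartz functions gives $\kappa*\mu=\varphi$. Hence $\mu\in\mE$ and $\mu_j\to\mu$ in $\mE$.
\end{proof}

Fix $t>0$. Let $\mI_t$ be the family of countable unions of Borel sets $A\subset F$ with $\bp A\leq t$. It is closed under countable unions and under taking Borel subsets. We now remove from $F$ the part that lies locally in $\mI_t$, with the sets $\{V_g>0\}$ playing the role of open sets. This is a version of the quasi-Lindel\"of principle of potential theory; compare \cite{Fu}.

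\begin{lem}\label{kernel}
There is a Borel set $F^*\subset F$ with $F\setminus F^*\in\mI_t$ and the following property. If $g\in L^2$ and $F^*\cap\{V_g>0\}\in\mI_t$, then $\mu(F^*\cap\{V_g>0\})=0$ for every $\mu\in\mE$.
\end{lem}

\begin{proof}
Let $\mathcal N=\{g\in L^2:F\cap\{V_g>0\}\in\mI_t\}$, and let $\mathcal N_0$ be a countable dense subset of $\mathcal N$. Set
\[
F^*=\{x\in F:\ V_g(x)\leq0\text{ for all }g\in\mathcal N_0\}.
\]
Then $F\setminus F^*\in\mI_t$. Consequently, if $F^*\cap\{V_g>0\}\in\mI_t$, then $g\in\mathcal N$. Choose $g_i\in\mathcal N_0$ with $\sum_i\|g_i-g\|_2<\infty$. Since $V_{g_i}\leq0$ on $F^*$, the conclusion follows from Lemma~\ref{hilbert}(3).
\end{proof}

Let $\mE^*$ consist of the measures in $\mE$ that are concentrated on $F^*$. For $N\geq1$, let $\mG_N$ be the set of finite sums
\begin{equation}\label{GN}
\nu=\sum_{n\geq N}\nu_n,\qquad\text{where }\nu_n\in\mE^*\text{ and }\sup_xU_{2^{-n}}\nu_n(x)\leq2^{-nt}.
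\end{equation}

\begin{lem}\label{dense}
For every $N$, the set $\mG_N$ is dense in $\mE^*$.
\end{lem}

\begin{proof}
The set $\mG_N$ is convex and contains $0$. Suppose that $\mu\in\mE^*$ is not in its closure. By the Hahn--Banach theorem in $L^2$ and Lemma~\ref{hilbert}(2), there is $g\in L^2$ such that
\begin{equation}\label{separate}
\int V_g\dif\mu>a:=\sup_{\nu\in\mG_N}\int V_g\dif\nu\geq0 .
\end{equation}
Let $\delta>0$ and $A_\delta=F^*\cap\{V_g>\delta\}$. If $n\geq N$ and $\nu$ is $2^{-n}$-admissible for $A_\delta$, then $2^{-nt}\nu\in\mG_N$, and so $\delta2^{-nt}\|\nu\|\leq a$. Thus
\[
C_{2^{-n}}(A_\delta)\leq\delta^{-1}a\,2^{nt}\qquad\text{for all }n\geq N,
\]
and $\bp A_\delta\leq t$. Taking the union over rational $\delta$ gives $F^*\cap\{V_g>0\}\in\mI_t$. By Lemma~\ref{kernel}, $V_g\leq0$ $\mu$-a.e., which contradicts \eqref{separate}.
\end{proof}

Fix $0<s<t$ and a continuous function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For $\mu\in\mE$ put
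\[
S_n\mu(x)=\int\chi(2^n|x-y|)\,G(x-y)\dif\mu(y),\qquad
\Psi_N(\mu)=\int\inf_{n\geq N}\min\{1,2^{ns}S_n\mu\}\dif\mu .
\]
Then $\Psi_N$ is non-decreasing in $N$, and
\begin{equation}\label{compare}
U_{2^{-n-1}}\mu\lesssim S_n\mu\lesssim U_{2^{-n}}\mu .
\end{equation}

\begin{lem}\label{psi}
The following statements hold:
\begin{itemize}
\item[$(1)$] $\Psi_N(\nu)\lesssim2^{-N(t-s)}\|\nu\|$, uniformly in $N$ and $\nu\in\mG_N$.
\item[$(2)$] $\Psi_N$ is upper semicontinuous on $\mE$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $\nu$ as in \eqref{GN}. On the part $\nu_n$, bound the infimum by its $n$th term. By \eqref{compare} and \eqref{symmetry},
\[
\Psi_N(\nu)\lesssim\sum_{n\geq N}2^{ns}\int U_{2^{-n}}\nu\dif\nu_n
=\sum_{n\geq N}2^{ns}\int U_{2^{-n}}\nu_n\dif\nu
\leq\|\nu\|\sum_{n\geq N}2^{-n(t-s)} .
\]
The last step uses that the bound in \eqref{GN} holds at every point.

(2) For $\ell\geq1$, define $S_{n,\ell}$ like $S_n$, with $\min\{G,\ell\}$ in place of $G$. For $M\geq N$ set
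\begin{align*}
\Psi_{N,M,\ell}(\mu)&=\int\min_{N\leq n\leq M}\min\{1,2^{ns}S_{n,\ell}\mu\}\dif\mu,\\
R_\ell(\mu)&=\iint(G(x-y)-\ell)_+\dif\mu\dif\mu=\|\kappa*\mu\|_2^2-\iint\min\{G(x-y),\ell\}\dif\mu\dif\mu .
\end{align*}
The kernel of $S_{n,\ell}$ is bounded and continuous. Hence weak convergence $\mu_j\to\mu$ implies that $S_{n,\ell}\mu_j\to S_{n,\ell}\mu$ uniformly on $F$. By Lemma~\ref{hilbert}(1), both $\Psi_{N,M,\ell}$ and $R_\ell$ are continuous on $\mE$. Since $S_n\mu\leq S_{n,\ell}\mu+(G-\ell)_+*\mu$, we have
\[
\Psi_N(\mu)\leq\Psi_{N,M,\ell}(\mu)+2^{Ms}R_\ell(\mu).
\]
By dominated convergence, the right-hand side tends to $\Psi_N(\mu)$ as $\ell\to\infty$ and then $M\to\infty$. Thus $\Psi_N$ is an infimum of continuous functions.
\end{proof}

We can now prove the Frostman-type characterization.

\begin{thmm}\label{frostman}
Let $0\leq\alpha<d$, and let $F\subset\R^d$ be compact. Then
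\begin{equation}\label{duality}
\pp F=\inf\Big\{\sup_j\bp A_j:\ F=\bigcup_{j=1}^\infty A_j,\ A_j\text{ Borel}\Big\}.
\end{equation}
\end{thmm}

\begin{proof}
(1) Let $\mu\in\mP(F)$ satisfy \eqref{good}, and let $F=\bigcup_jA_j$. Choose $j$ with $\mu(A_j)>0$, and put
\[
B_n=\{x\in A_j:\ U_{2^{-n}}\mu(x)\leq2^{-ns}\}.
\]
Almost every point of $A_j$ belongs to infinitely many $B_n$. By the Borel--Cantelli lemma, $\mu(B_n)\geq n^{-2}$ for infinitely many $n$. For $Q\in\mD_{2^{-n}}$ we have $I_\alpha(\mu|_{B_n\cap Q})\leq2^{-ns}\mu(B_n\cap Q)$, so $\Ca_\alpha(A_j\cap Q)\geq2^{ns}\mu(B_n\cap Q)$. Lemma~\ref{cubes} now gives $C_{2^{-n}}(A_j)\gtrsim n^{-2}2^{ns}$ for infinitely many $n$. Hence $\bp A_j\geq s$, which proves ``$\leq$'' in \eqref{duality}.

(2) Let $0<s<t$, with $t$ smaller than the right-hand side of \eqref{duality}. Then $F\notin\mI_t$, and so $F^*\notin\mI_t$. In particular $C_r(F^*)>0$ for some $r$, and $\mE^*$ contains a non-zero measure. Let $X$ be the closure of $\mE^*$ in $\mE$. It is a complete metric space, and the sets
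\[
O_N=\{\mu\in X:\ \Psi_N(\mu)<1/N\}
\]
are open in $X$ by Lemma~\ref{psi}(2).

They are also dense. Indeed, given $\mu\in X$, Lemma~\ref{dense} provides $\mu_j\in\mG_j$ with $\mu_j\to\mu$. The masses $\|\mu_j\|$ are bounded, so Lemma~\ref{psi}(1) gives $\Psi_N(\mu_j)\leq\Psi_j(\mu_j)\to0$ as $j\to\infty$.

By Baire's theorem, $\bigcap_NO_N$ meets the non-empty open set $X\setminus\{0\}$. Let $\mu$ be a point of this intersection. For $j\geq N$ we have $\Psi_N(\mu)\leq\Psi_j(\mu)<1/j$, so $\Psi_N(\mu)=0$ for every $N$. This means that $\varliminf_n2^{ns}S_n\mu(x)=0$ for $\mu$-a.e. $x$. By \eqref{compare}, the measure $\mu/\|\mu\|\in\mP(F)$ satisfies \eqref{good}. Hence $\pp F\geq s$.
\end{proof}

\section{Packing dimension of random intersections}\label{sec-random}

We give the closed subsets of $\R^d$ the Fell topology, which is compact and metrizable. A \emph{random closed set} $\Gamma$ is a random element of this space, defined on a complete probability space. By Choquet's theorem, for a Borel set $A$ the event $\{\Gamma\cap A\neq\emptyset\}$ is measurable, and its probability is the supremum of the hitting probabilities of the compact subsets of $A$; see \cite[Chapter 1]{Mo}. Write
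\[
q_\varepsilon(x)=\PP\big(\Gamma\cap B(x,\varepsilon)\neq\emptyset\big).
\]

\begin{defi}
A random closed set $\Gamma$ is \emph{$\alpha$-regular} on a Borel set $F$ if, for every compact $F'\subset F$, there are $c,\varepsilon_0>0$ such that:
\begin{itemize}
\item[(H1)] $\PP(\Gamma\cap A\neq\emptyset)\leq c\Ca_\alpha(A)$ for every compact $A\subset F'$;
\item[(H2)] for all $x,y\in F'$ and $0<\varepsilon<\varepsilon_0$, we have $q_\varepsilon(x)>0$ and
\[
\PP\big(\Gamma\cap B(x,\varepsilon)\neq\emptyset,\ \Gamma\cap B(y,\varepsilon)\neq\emptyset\big)\leq cK_\alpha(x-y)\,q_\varepsilon(x)q_\varepsilon(y).
\]
\end{itemize}
\end{defi}

The next lemma is the usual second moment construction.

\begin{lem}\label{measure}
Suppose that \textup{(H2)} holds on a compact set $F'$, and let $\mu\in\mP(F')$ have finite energy. On some probability space there are a copy $\Gamma'$ of $\Gamma$ and a random finite measure $\nu$, concentrated on $\Gamma'\cap F'$, such that $\EE\|\nu\|=1$ and
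\begin{equation}\label{second}
\EE\iint\varphi\dif\nu\dif\nu\leq c\iint\varphi(x,y)K_\alpha(x-y)\dif\mu(x)\dif\mu(y)
\end{equation}
for every Borel function $\varphi:F'\times F'\to[0,\infty]$.
\end{lem}

\begin{proof}
Let $\dif\nu_\varepsilon(x)=q_\varepsilon(x)^{-1}\mathbf 1_{\{\dist(x,\Gamma)<\varepsilon\}}\dif\mu(x)$. Then $\EE\|\nu_\varepsilon\|=1$, and $\nu_\varepsilon$ satisfies \eqref{second} by (H2). The pairs $(\Gamma,\nu_\varepsilon)$ are tight, so they converge in law to a pair $(\Gamma',\nu)$ along a sequence $\varepsilon\to0$. The masses $\|\nu_\varepsilon\|$ are bounded in $L^2$, whence $\EE\|\nu\|=1$.

Fatou's lemma gives \eqref{second} for continuous $\varphi\geq0$. Both sides are integrals of $\varphi$ against finite Borel measures, so \eqref{second} holds for all Borel $\varphi\geq0$. Finally, $(L,\lambda)\mapsto\int\min\{1,\dist(x,L)\}\dif\lambda(x)$ is continuous, and its expectation at $(\Gamma,\nu_\varepsilon)$ is at most $\varepsilon$. It therefore vanishes almost surely at $(\Gamma',\nu)$.
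\end{proof}

\begin{thmm}\label{main}
Let $0\leq\alpha<d$, let $F\subset\R^d$ be a Borel set, and let $\Gamma$ be $\alpha$-regular on $F$. Then
\[
\esssup\dim_P(\Gamma\cap F)=\pp F .
\]
\end{thmm}

\begin{proof}
(1) We begin with measurability. For $s>0$, let $\mathcal B_s$ be the set of pairs $(L,\nu)$ such that $L$ is closed, $\nu\in\mP(L\cap F)$, and $\varliminf_n2^{ns}\nu(B(x,2^{-n}))=0$ for $\nu$-a.e. $x$. This set is Borel by \cite[Theorem 17.25]{Ke}, so its projection $\mathcal A_s$ to the first coordinate is analytic. By \eqref{packing2},
\[
\{L:\dim_P(L\cap F)>s\}\subset\mathcal A_s\subset\{L:\dim_P(L\cap F)\geq s\}.
\]
It follows that $L\mapsto\dim_P(L\cap F)$ is universally measurable.

(2) We prove the lower bound. Let $\mu$ satisfy \eqref{good}, have finite energy, and be supported on a compact set $F'\subset F$. Take $(\Gamma',\nu)$ from Lemma~\ref{measure}. For $N\geq1$, let $n_N(x)$ be the least $n\geq N$ with $2^{ns}U_{2^{-n}}\mu(x)<1/N$. It exists for $\mu$-a.e. $x$. Put
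\[
\varphi_N(x,y)=2^{n_N(x)s}\,\mathbf 1_{\{|x-y|<2^{-n_N(x)}\}},
\]
and put $\varphi_N(x,y)=\infty$ when $n_N(x)$ does not exist. By \eqref{second}, $\EE\iint\varphi_N\dif\nu\dif\nu\leq c/N$. Fatou's lemma shows that almost surely, for $\nu$-a.e. $x$,
\[
\varliminf_{r\to0}r^{-s}\nu(B(x,r))\leq\varliminf_{N\to\infty}\int\varphi_N(x,y)\dif\nu(y)=0 .
\]
By \eqref{packing2}, $\dim_P(\Gamma'\cap F)\geq s$ on the event $\{\nu\neq0\}$, which has positive probability.

(3) We prove the upper bound for compact $F$. Let $s>\pp F$. By Theorem~\ref{frostman}, $F=\bigcup_jA_j$ with $A_j$ Borel and $\bp A_j<s$. By Choquet's theorem, (H1) extends to Borel sets. Lemma~\ref{cubes} then gives
\[
\EE N_r(\Gamma\cap A_j)\leq c\sum_{Q\in\mD_r}\Ca_\alpha(A_j\cap Q)\lesssim C_r(A_j).
\]
Hence $\sum_n2^{-ns}N_{2^{-n}}(\Gamma\cap A_j)$ has finite expectation, and $\ubd(\Gamma\cap A_j)\leq s$ almost surely. By \eqref{packing1}, $\dim_P(\Gamma\cap F)\leq s$ almost surely.

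(4) Let $F$ be Borel, and suppose that $\dim_P(\Gamma\cap F)>s>0$ with positive probability. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke}, there is a universally measurable map $L\mapsto\nu_L$ on $\mathcal A_s$ with $(L,\nu_L)\in\mathcal B_s$. The measure $\EE[\nu_\Gamma;\,\Gamma\in\mathcal A_s]$ is non-zero and concentrated on $F$, so it charges a compact set $F'\subset F$. With positive probability $\nu_\Gamma(F')>0$, and then $\dim_P(\Gamma\cap F')\geq s$ by \eqref{packing2}. Part (3) gives $s\leq\pp F'\leq\pp F$.
\end{proof}

Specializing to Brownian motion gives \eqref{intro-main}.

\begin{cor}\label{brownian}
Let $d\geq2$ and $T>0$, and let $F\subset\R^d$ be a Borel set. Then
\[
\esssup\dim_P\big(W[0,T]\cap F\big)=\esssup\dim_P\big(W[0,\infty)\cap F\big)=\dim_{P,d-2}F .
\]
\end{cor}

\begin{proof}
Removing the origin from $F$ changes none of these quantities, and $\dim_P$ is countably stable. It therefore suffices to check that $\Gamma=W[0,T]$ is $\alpha$-regular on $\R^d\setminus\{0\}$, where $\alpha=d-2$.

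Condition (H1) is the classical capacity bound for hitting probabilities; see \cite{BPP} and \cite[Section 8.3]{MP}. For $d=2$ one applies it to Brownian motion killed at an independent exponential time, which exceeds $T$ with positive probability.

For (H2) we use the standard estimate
\begin{equation}\label{ball}
\PP\big((z+W[0,T])\cap B(y,\varepsilon)\neq\emptyset\big)\asymp\frac{K_\alpha(z-y)}{K_\alpha(\varepsilon)},\qquad3\varepsilon\leq|z-y|\leq R,
\end{equation}
whose constants depend on $d$, $T$ and $R$. It gives $q_\varepsilon\asymp1/K_\alpha(\varepsilon)$ on $F'$ for small $\varepsilon$. If $|x-y|\leq4\varepsilon$, then $K_\alpha(x-y)q_\varepsilon(y)\gtrsim1$, and (H2) is immediate. If $|x-y|>4\varepsilon$, apply the strong Markov property when the path first enters one of the two balls, and use \eqref{ball} for the other ball.
\end{proof}

\begin{remark}
Conditions (H1) and (H2) are also classical for the following random sets, to which Theorem~\ref{main} therefore applies:
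\begin{itemize}
\item dyadic fractal percolation with retention probability $2^{-\alpha}$, where $0<\alpha<d$, on $[0,1]^d$;
\item the closed range of an isotropic stable process of index $\beta<d$, with $\alpha=d-\beta$, on $\R^d\setminus\{0\}$;
\item the zero set of linear Brownian motion, with $\alpha=1/2$, on $(0,\infty)$.
\end{itemize}
For (H1) see \cite{Ly,Pe,Ha}. Condition (H2) follows from the branching structure in the first case, and from the strong Markov property in the other two.
\end{remark}

\section{Arbitrary sets of times}\label{sec-time}

In this section $d\geq1$, and $E\subset(0,\infty)$ and $F\subset\R^d$ are non-empty compact sets. The random set $W(E)$ need not be $\alpha$-regular for any $\alpha$. We prove an analogue of the decomposition formula \eqref{duality} by a direct probabilistic argument. We do not obtain an analogue of the measure formula \eqref{intro-main} in this generality.

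Let $p_u(y)$ be the density of $W(u)$. The \emph{thermal capacity} $\Ca_{\rm th}(A)$ of a Borel set $A\subset E\times F$ is the supremum of $\|\mu\|$ over the measures $\mu$ with compact support in $A$ such that
\[
\int_{\{u>t\}}p_{u-t}(y-x)\dif\mu(u,y)\leq1\qquad\text{for all }(t,x)\in\R\times\R^d .
\]
Let $H(A)$ be the probability that $(t,W(t))\in A$ for some $t>0$. For compact $A$, the supremum is attained by an equilibrium measure $\mu_A$, and $H(A)=\int p_u(y)\dif\mu_A(u,y)$; see \cite{Wa} and \cite{Do}. Since $p_u(y)\asymp1$ on $E\times F$, Choquet's theorem gives
\begin{equation}\label{hitting}
H(A)\asymp\Ca_{\rm th}(A)\qquad\text{for all Borel sets }A\subset E\times F .
\end{equation}
In analogy with Lemma~\ref{cubes}, we define
\[
\tp A=\varlimsup_{n\to\infty}\frac1{n\log2}\log^+\sum_{Q\in\mD_{2^{-n}}}\Ca_{\rm th}\big(A\cap(\R\times Q)\big).
\]

Fix $T>\max E$, and realize $W$ as the coordinate process on the space $\Omega$ of continuous paths $[0,T]\to\R^d$ started at $0$. For $z=(t,x)\in(0,T]\times\R^d$, let $\PP_z$ be the law of the path
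\[
u\mapsto W(u)+\frac{\min\{u,t\}}{t}\,\big(x-W(t)\big).
\]
This is the law of $W$ given $W(t)=x$, and it is weakly continuous in $z$. The first lemma says that the graph of $W$ rarely visits points at which a rare event becomes likely. The double use of Doob's inequality in its proof is due to Rota \cite{Ro}.

\begin{lem}\label{maximal}
For every Borel set $\Lambda\subset\Omega$ and every $\delta>0$,
\[
H\big(\{z:\PP_z(\Lambda)>\delta\}\big)\leq16\,\delta^{-2}\,\PP(\Lambda).
\]
\end{lem}

\begin{proof}
Let $\varphi\geq0$ be bounded and continuous on $\Omega$. Then $\psi(z)=\int\varphi\dif\PP_z$ is continuous, and $\psi(t,W(t))=\EE[\varphi\mid W(t)]$. Let $\mathcal F_t$ and $\mathcal F^t$ be the $\sigma$-algebras generated by the path on $[0,t]$ and on $[t,T]$. Let $\varphi^*$ be the supremum of $\EE[\varphi\mid\mathcal F_t]$ over rational $t$. By the Markov property, for rational $t$,
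\[
\psi(t,W(t))=\EE\big[\EE[\varphi\mid\mathcal F_t]\bigm|\mathcal F^t\big]\leq\EE[\varphi^*\mid\mathcal F^t].
\]
The right-hand side is a reverse martingale. Applying Doob's $L^2$ inequality twice and using the continuity of $\psi$, we obtain
\[
\EE\sup_{0<t\leq T}\psi(t,W(t))^2\leq4\,\EE(\varphi^*)^2\leq16\,\EE\varphi^2 .
\]
By monotone convergence, the same bound holds for $\varphi=\mathbf 1_\Lambda$ with $\Lambda$ open. Chebyshev's inequality proves the lemma for such $\Lambda$. The general case follows from the outer regularity of $\PP$.
\end{proof}

We also need to choose the cover in \eqref{packing1} measurably.

\begin{lem}\label{selection}
Let $Y$ be a Borel map from $\Omega$ to the compact subsets of $F$, with $\dim_PY<s$ almost surely. There are constants $m_j$ and sets $Z_j(\omega)\subset F$, $j\geq1$, such that:
\begin{itemize}
\item[$(1)$] the set $\{(\omega,x):x\in Z_j(\omega)\}$ is Borel, and so is $\{\omega:Z_j(\omega)\cap Q\neq\emptyset\}$ for every half-open cube $Q$;
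\item[$(2)$] $N_{2^{-n}}(Z_j(\omega))\leq m_j2^{ns}$ for all $n\geq0$ and all $\omega$;
\item[$(3)$] $Y\subset\bigcup_jZ_j$ almost surely.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal U$ be a countable base of open subsets of $\R^d$. Define compact sets $Y_\xi$ for countable ordinals $\xi$ by $Y_0=Y$,
\[
Y_{\xi+1}=Y_\xi\setminus\bigcup\big\{U\in\mathcal U:\ \ubd(Y_\xi\cap U)<s\big\},
\]
and by taking intersections at limit ordinals.

Each $Y_\xi$ is a Borel function of $\omega$, by induction. Indeed, if $Y_\xi$ is Borel, then so is the event that it meets a given $\sigma$-compact set, and hence so is $\ubd(Y_\xi\cap U)$. Removing a fixed open set on a Borel event preserves measurability, and so do countable decreasing intersections.

For each $U\in\mathcal U$, the probability $\PP(Y_\xi\cap U\neq\emptyset)$ is non-increasing in $\xi$, so it is constant from some countable ordinal on. Hence there is a countable ordinal $\eta$ with $Y_{\eta+1}=Y_\eta$ almost surely. If $Y_{\eta+1}=Y_\eta\neq\emptyset$, then every non-empty relatively open subset of $Y_\eta$ has upper box dimension at least $s$. This forces $\dim_PY_\eta\geq s$; see \cite[Lemma 2.8.1]{BP}. Thus $Y_\eta=\emptyset$ almost surely.

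For $\xi<\eta$, $U\in\mathcal U$ and $m\in\mathbb N$, let $Z_{\xi,U,m}=Y_\xi\cap U$ if $N_{2^{-n}}(Y_\xi\cap U)\leq m2^{ns}$ for all $n\geq0$, and let $Z_{\xi,U,m}=\emptyset$ otherwise. These countably many sets satisfy (1) and (2), and they cover $Y\setminus Y_\eta$.
\end{proof}

\begin{thmm}\label{thermal}
Let $d\geq1$, and let $E\subset(0,\infty)$ and $F\subset\R^d$ be compact. Then
\begin{equation}\label{thermal-formula}
\esssup\dim_P\big(W(E)\cap F\big)=\inf\Big\{\sup_j\tp A_j:\ E\times F=\bigcup_{j=1}^\infty A_j,\ A_j\text{ Borel}\Big\}.
\end{equation}
\end{thmm}

\begin{proof}
Write $Y=W(E)\cap F$. Suppose that $E\times F=\bigcup_jA_j$ with $\tp A_j<s$ for all $j$. The sets $Y^{(j)}=\{W(t):(t,W(t))\in A_j\}$ cover $Y$, and
\[
\EE N_{2^{-n}}(Y^{(j)})=\sum_{Q\in\mD_{2^{-n}}}H\big(A_j\cap(\R\times Q)\big).
\]
By \eqref{hitting}, $\sum_n2^{-ns}N_{2^{-n}}(Y^{(j)})$ has finite expectation. Hence $\dim_PY\leq s$ almost surely. This proves ``$\leq$'' in \eqref{thermal-formula}.

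Conversely, let $s>\esssup\dim_PY$, and take $Z_j$ and $m_j$ from Lemma~\ref{selection}. Let $\Lambda_0$ be a Borel null set outside which $Y\subset\bigcup_jZ_j$. Define the Borel sets
\begin{align*}
A_0&=\{z\in E\times F:\ \PP_z(\Lambda_0)>0\},\\
A_{j,l}&=\{z=(t,x)\in E\times F:\ \PP_z(x\in Z_j)>1/l\},\qquad j,l\geq1 .
\end{align*}
They cover $E\times F$. Indeed, for $z=(t,x)\in E\times F$ we have $x=W(t)\in Y$ $\PP_z$-almost surely. If $z\notin A_0$, it follows that $\PP_z(x\in\bigcup_jZ_j)=1$, so $z$ belongs to some $A_{j,l}$.

By Lemma~\ref{maximal}, $H(A_0)=0$, and so $\tp A_0=0$. If $z\in A_{j,l}\cap(\R\times Q)$, then $\PP_z(Z_j\cap Q\neq\emptyset)>1/l$. Applying Lemma~\ref{maximal} to each of the events $\{Z_j\cap Q\neq\emptyset\}$ gives
\[
\sum_{Q\in\mD_{2^{-n}}}H\big(A_{j,l}\cap(\R\times Q)\big)\leq16\,l^2\,\EE N_{2^{-n}}(Z_j)\leq16\,l^2m_j2^{ns}.
\]
By \eqref{hitting}, $\tp A_{j,l}\leq s$. Thus the right-hand side of \eqref{thermal-formula} is at most $s$.
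\end{proof}

\section{Estimating intersection profiles using other dimensions}\label{sec-estimates}

Throughout this section $0<\alpha<d$. We first recover \eqref{oldbounds} from the definition of the profile.

\begin{pro}\label{basic}
For every Borel set $F\subset\R^d$,
\[
(\dim_HF-\alpha)_+\leq\pp F\leq(\dim_PF-\alpha)_+ .
\]
\end{pro}

\begin{proof}
If $\alpha<t<\dim_HF$, Frostman's lemma gives $\mu\in\mP(F)$ with $\mu(B(x,u))\lesssim u^t$. Then $U_r\mu\lesssim r^{t-\alpha}$ by \eqref{layer}, which proves the lower bound. The upper bound follows from $U_r\mu(x)\geq r^{-\alpha}\mu(B(x,r))$ and \eqref{packing2}.
\end{proof}

The next estimate is the counterpart for intersections of \cite[Theorem 5.1]{Zh}. It is proved by the same balancing of scales.

\begin{thmm}\label{upper}
Let $F\subset\R^d$ be non-empty and compact, and put $D_\theta=(\overline{\dim}_\theta F-\alpha)_+$. Then
\[
\pp F\leq\bp F\leq\inf_{\theta\in(0,1]}\frac{(d-\alpha)D_\theta}{\theta(d-\alpha)+(1-\theta)D_\theta}.
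\]
\end{thmm}

\begin{proof}
The first inequality follows from Theorem~\ref{frostman}. Let $\nu$ be $r$-admissible for $F$, and let $U$ be a closed set. If $|U|<r$, then $\nu(U)\leq|U|^\alpha$. Covering larger sets by cubes of $\mD_r$, we obtain in all cases
\begin{equation}\label{mass}
\nu(U)\lesssim|U|^\alpha+r^{\alpha-d}|U|^d .
\end{equation}
Taking $U=F$ gives $\bp F\leq d-\alpha$, which settles the case $\overline{\dim}_\theta F=d$.

Otherwise, choose $t$ with $\max\{\alpha,\overline{\dim}_\theta F\}<t<d$, and write
\[
r=\rho^a,\qquad a=\frac{\theta(d-\alpha)+(1-\theta)(t-\alpha)}{d-\alpha}.
\]
For small $\rho$, cover $F$ by closed sets $U_i$ with $\rho\leq|U_i|\leq\rho^\theta$ and $\sum_i|U_i|^t\leq1$. By \eqref{mass},
\[
C_r(F)\lesssim\rho^{\alpha-t}+r^{\alpha-d}\rho^{\theta(d-t)}=2\rho^{\alpha-t}.
\]
Hence $\bp F\leq(t-\alpha)/a$. It remains to let $t$ decrease to $\alpha+D_\theta$.
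\end{proof}

The lower bound in Proposition~\ref{basic} can be improved when one measure witnesses both the Hausdorff and the packing dimension. The argument is modelled on that of Falconer and Mattila \cite{FM} for projections.

\begin{thmm}\label{lower}
Let $\alpha<h\leq p\leq d$, and let $F$ be a Borel set. Suppose that some $\mu\in\mP(F)$ has lower local dimension at least $h$ and upper local dimension at least $p$ at $\mu$-a.e. point. Then
\[
\pp F\geq\lambda(h,p):=\frac{(d-\alpha)\,p\,(h-\alpha)}{dh-\alpha p}.
\]
\end{thmm}

\begin{proof}
Since $\lambda$ is continuous, we may decrease $h$ and $p$ slightly. We may thus assume that, for $\mu$-a.e. $x$, we have $\mu(B(x,u))\leq u^h$ for all small $u$, and
\begin{equation}\label{thin}
\mu(B(x,2^{-n}))\leq2^{-np}
\end{equation}
for infinitely many $n$. For $0\leq k\leq n$,
\[
\int\frac{\mu(B(x,2^{-k}))}{\mu(B(x,2^{-n}))}\dif\mu(x)=\int\int_{B(y,2^{-k})}\frac{\dif\mu(x)}{\mu(B(x,2^{-n}))}\dif\mu(y)\lesssim2^{(n-k)d},
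\]
because each cube of $\mD_{2^{-n}}$ contributes at most $1$ to the inner integral. By Markov's inequality and the Borel--Cantelli lemma, for $\mu$-a.e. $x$ and all large $n$,
\[
\mu(B(x,2^{-k}))\leq n^32^{(n-k)d}\mu(B(x,2^{-n}))\qquad(0\leq k\leq n).
\]
Put $v=p(h-\alpha)/h$ and $a=(d-\alpha p/h)/(d-\alpha)\in(0,1]$. Let $n$ be large and satisfy \eqref{thin}, and let $m=\lceil an\rceil$. Then
\begin{align*}
U_{2^{-m}}\mu(x)&\lesssim\sum_{k\geq m}2^{\alpha k}\mu(B(x,2^{-k}))\\
&\leq n^32^{n(d-p)}\sum_{k=m}^n2^{-k(d-\alpha)}+\sum_{k>n}2^{\alpha k}\min\{2^{-np},2^{-kh}\}\lesssim n^32^{-nv}.
\end{align*}
Here the last sum is split at $k=np/h$ into two geometric series. Hence \eqref{good} holds for every $s<v/a=\lambda(h,p)$.
\end{proof}

For sets defined by digit restrictions the profile can be computed exactly. Let $f:[0,\infty)\to[0,\infty)$ be non-decreasing and $d$-Lipschitz, with $f(0)=0$. Put
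\[
J=\{n\geq1:\lfloor f(n)/d\rfloor>\lfloor f(n-1)/d\rfloor\},\qquad
F_f=\Big\{\sum_{n\in J}a_n2^{-n}:\ a_n\in\{0,1\}^d\Big\}.
\]
Choosing the digits independently and uniformly gives $\mu_f\in\mP(F_f)$ with $\mu_f(B(x,2^{-n}))\asymp2^{-f(n)}$ for all $x\in F_f$. Its lower and upper local dimensions at every point of $F_f$ are
\[
\dim_HF_f=\varliminf_{n\to\infty}\frac{f(n)}n\qquad\text{and}\qquad\dim_PF_f=\varlimsup_{n\to\infty}\frac{f(n)}n .
\]

\begin{pro}\label{digits}
Let $\sigma_n=\sum_{k\geq n}2^{\alpha k-f(k)}$. If $\sigma_0=\infty$, then $\Ca_\alpha(F_f)=0$ and $\pp F_f=0$. Otherwise
\[
\pp F_f=\bp F_f=\varlimsup_{n\to\infty}\frac{-\log_2\sigma_n}{n}.
\]
\end{pro}

\begin{proof}
By \eqref{layer}, $U_{2^{-n}}\mu_f\asymp\sigma_n$ on $F_f$. This gives the lower bound for $\pp F_f$. If $\nu$ is $2^{-n}$-admissible for $F_f$, then \eqref{symmetry} gives
\[
\sigma_n\|\nu\|\lesssim\int U_{2^{-n}}\mu_f\dif\nu=\int U_{2^{-n}}\nu\dif\mu_f\leq1 .
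\]
Thus $C_{2^{-n}}(F_f)\lesssim1/\sigma_n$. The remaining assertions follow from Lemma~\ref{cubes} and Theorem~\ref{frostman}.
\end{proof}

We conclude with two examples. The first shows that Proposition~\ref{basic} and Theorem~\ref{lower} are sharp.

\begin{ex}\label{ex1}
Let $\alpha<h<p<d$ and $h\leq q\leq p$. Let $f(x)=qx$ on $[0,n_1]$, where $n_1=2$. Given $n_j$, let the graph of $f$ follow the line $y=qx$ on $[n_j,n_j^2]$, stay constant until it meets $y=hx$, and then rise with slope $d$ until it meets $y=qx$, at a point that we call $n_{j+1}$. Then $\dim_HF_f=h$, $\dim_PF_f=q$, and
\[
\sigma_{\lceil n_j\rceil}\lesssim2^{-(q-\alpha)n_j}+2^{-(h-\alpha)n_j^2}.
\]
Propositions~\ref{basic} and~\ref{digits} give $\pp F_f=q-\alpha$. Adjoin a compact set of Hausdorff dimension $0$ and packing dimension $p$. It has zero capacity, so the profile does not change. Hence \emph{every value in $[h-\alpha,p-\alpha]$ is the profile of a compact set with Hausdorff dimension $h$ and packing dimension $p$}.

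Next let $\tilde f(x)=hx$ on $[0,1]$, and let its graph then alternately rise with slope $d$ to the line $y=px$ and stay constant until it meets $y=hx$. Given $n$, let $k\geq n$ be the next point with $\tilde f(k)=hk$, and put $w=k/n$. The preceding peak is at $hk/p$, so $\tilde f(n)\leq hk+d(n-hk/p)$. Keeping only the terms of $\sigma_n$ with indices $n$ and $\lceil k\rceil$, we get
\[
\frac{-\log_2\sigma_n}{n}\leq\min\Big\{d-\alpha-\frac{(d-p)h}{p}\,w,\ (h-\alpha)w\Big\}+o(1).
\]
The minimum is largest when its two terms agree, and it then equals $\lambda(h,p)$. Together with Theorem~\ref{lower}, this gives
\[
\pp F_{\tilde f}=\lambda(h,p)=p-\alpha-\frac{\alpha(p-h)(d-p)}{dh-\alpha p}.
\]
For instance, take $d=3$, $\alpha=1$, $h=3/2$ and $p=q=2$. The sets $F_f$ and $F_{\tilde f}$ have the same Hausdorff dimension and the same packing dimension. The packing dimensions of their intersections with the Brownian path have essential suprema $1$ and $4/5$, respectively.
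\end{ex}

The second example concerns the critical case $\dim_HF=\alpha$. Here the profile depends on terms of lower order, which Theorem~\ref{main} detects because its proof loses nothing in the exponent $\alpha$.

\begin{ex}\label{ex2}
Let $\alpha<p<d$, let $n_1$ be large, and let $f(x)=px$ on $[0,n_1]$. Let the graph of $f$ follow $y=px$ on $[n_j,n_j^4]$, stay constant until it meets the curve $y=\alpha x+\sqrt x$, and then rise with slope $d$ until it meets $y=px$ at $n_{j+1}$. Then $\dim_HF_f=\alpha$, $\dim_PF_f=p$, and
\[
\sigma_{\lceil n_j\rceil}\lesssim2^{-(p-\alpha)n_j}+\sum_{k\geq n_j^4}2^{-\sqrt k}\lesssim2^{-(p-\alpha)n_j}.
\]
Hence $\pp F_f=p-\alpha$. For $d=3$ and $\alpha=1$, formula \eqref{hawkes} and Corollary~\ref{brownian} give
\[
\dim_H\big(W[0,\infty)\cap F_f\big)=0\ \text{ a.s.},\qquad\esssup\dim_P\big(W[0,\infty)\cap F_f\big)=p-1 .
\]
If the curve $y=\alpha x+\sqrt x$ is replaced by the line $y=\alpha x$, the Hausdorff and packing dimensions of $F_f$ stay the same, but $\sigma_0=\infty$. The path then almost surely misses $F_f\setminus\{0\}$.
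\end{ex}

\end{document}
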